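\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmdef}[theorem]{Theorem and Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Virtual Geometric Triangulations in Every Dimension]
{Infinitely Many Virtual Geometric Triangulations\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futer, Hamilton and Hoffman showed that every cusped hyperbolic $3$-manifold has a finite cover with infinitely many geometric ideal triangulations.
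We prove this in every dimension $n\geq3$.
In fact, the cover has exponentially many triangulations with at most $N$ simplices.
They arise from the Epstein--Penner convex hull construction, followed by a second lifting inside one cusp, with heights taken from a quadratic form.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Our aim is to show that, after passing to a finite cover, a cusped hyperbolic manifold of any dimension can be cut into ideal simplices in infinitely many ways.
The tools come from the theory of regular subdivisions and from the geometry of numbers.

A \emph{cusped hyperbolic manifold} is a connected, complete, noncompact hyperbolic manifold of finite volume.
Throughout, its dimension is $n\geq3$, and we put $d=n-1$.
Orientability is not assumed.
A \emph{geometric ideal triangulation} is a face-to-face decomposition into ideal hyperbolic simplices of positive volume.

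Epstein and Penner \cite{EP} decomposed every cusped hyperbolic manifold into convex ideal polytopes.
Luo, Schleimer and Tillmann \cite{LST} showed, in all dimensions, that these polytopes can be triangulated compatibly in a finite cover.
For $n=3$ much more is known.
Ge \cite{Ge} recently proved that one triangulation exists without passing to a cover.
Dadd and Duan \cite{DD} found infinitely many on the figure-eight knot complement.
Futer, Hamilton and Hoffman conjectured that there are always infinitely many \cite[Conjecture~1.1(2)]{FHH}, and they proved that this holds in a finite cover \cite[Theorem~1.2]{FHH}.
For $n\geq4$ we are not aware of any earlier example with infinitely many geometric ideal triangulations.

Our main result (Theorem~\ref{thm:main}) settles the virtual form of this conjecture in all dimensions.
Every cusped hyperbolic $n$-manifold has a finite cover which, for some $c>0$ and all large $N$, admits at least $e^{cN}$ geometric ideal triangulations with at most $N$ simplices.
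The result follows from a criterion that can be checked on a given manifold (Theorem~\ref{thm:criterion}).
It applies, for instance, to a $4$-manifold made of eight ideal $24$-cells (Example~\ref{ex:24}).

The outline of the proof is that of \cite{FHH}.
One makes a cusp very small, as Gu\'eritaud and Schleimer do in \cite{GS}, and changes the triangulation only in the cells at that cusp.
The rest is triangulated by the method of \cite{LST}.
The difference lies in the treatment of the cusp.
In \cite{FHH} the cells at the cusp have a single orbit of base vertices, and new tetrahedra are added by $2$--$3$ moves along the Farey graph.
Arranging for this takes separability theorems for double cosets in $3$-manifold groups.
We allow an arbitrary periodic set of base vertices and obtain all new cells at once, as the lower faces of one convex hull (Proposition~\ref{prop:lift}).
For the cover, reduction modulo a maximal ideal then suffices.

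We do not remove the finite cover, and so the conjecture of \cite{FHH} itself is not decided here.
The new cases of our theorem are the dimensions $n\geq4$.

Section~\ref{sec:regular} collects what we need about regular subdivisions and periodic point sets.
Section~\ref{sec:hyperbolic} fixes the notation for hyperbolic space and recalls the convex hull construction.
The cover is built in Section~\ref{sec:cusps}, and the triangulations in Section~\ref{sec:star}.
We count them in Section~\ref{sec:count} and end with open questions in Section~\ref{sec:concluding}.

\section{Regular Subdivisions and Periodic Point Sets}\label{sec:regular}
\noindent
Let $v_1,\dots,v_k$ be vectors on the distinct extreme rays of a pointed polyhedral cone, one on each ray.
Let $\omega_1,\dots,\omega_k$ be real numbers, the \emph{heights}.
Every linear function $\ell$ with $\ell(v_i)\leq\omega_i$ for all $i$ selects the cone spanned by those $v_i$ for which equality holds.
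These cones form the \emph{regular subdivision} induced by $\omega$.
We use three standard facts; see \cite[Chapter~7]{GKZ} and \cite[Chapters~2, 4 and~5]{DRS}.
\begin{itemize}
\item[(R1)] On each face of the cone, the regular subdivision restricts to the one induced by the restricted heights.
It does not change if a linear function is added to the heights, or if a pair $(v_i,\omega_i)$ is multiplied by a positive number.
\item[(R2)] Call $\omega$ \emph{generic} if $\sum c_i\omega_i\neq0$ for every linear dependence $\sum c_iv_i=0$ with minimal nonempty support.
Generic heights induce a triangulation and lie in the interior of its secondary cone.
That is, all sufficiently close heights induce the same triangulation.
\item[(R3)] A total order on the vertices of a polytopal complex determines its \emph{pulling triangulation}.
Each cell is coned from its first vertex over the recursively triangulated facets that miss this vertex.
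This creates no new vertices and leaves simplices unchanged.
It is invariant under all symmetries of the complex that preserve the order.
\end{itemize}

Now let $\Lambda\subset\R^d$ be a lattice, and let $X\subset\R^d$ be a nonempty finite union of translates of $\Lambda$.
A \emph{height function} on $X$ is a sum
\[
  h\ =\ q+\psi,
\]
where $q$ is a positive definite quadratic form and $\psi\colon X\to\R$ is $\Lambda$-periodic.
For a linear function $a$ on $\R^d$, the set of points of $X$ at which $h-a$ is minimal is called a \emph{Delaunay set} of $h$.
Completing the square shows that the Delaunay sets are the sets of minimizers of
\begin{equation}\label{eq:power}
  p\ \longmapsto\ q(p-y)+\psi(p),\qquad y\in\R^d.
\end{equation}
In particular, $\Lambda$ permutes them.
For $h=|\cdot|^2$ they are the vertex sets of the cells of the usual Delaunay decomposition.
Letting $q$ vary goes back to Voronoi \cite{Vor}.

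We write $\rho(q)$ for the covering radius of $\Lambda$ in the norm $\sqrt q$.

\begin{lemma}\label{lem:delaunay}
Let $h=q+\psi$ be a height function.
\begin{enumerate}
\item Every Delaunay set of $h$ lies in a ball of radius $\rho(q)$ for the norm $\sqrt q$.
\item Every $x\in\R^d$ lies in the convex hull of a Delaunay set of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ minimize \eqref{eq:power}.
Since $\psi$ is periodic, it attains its minimum at a point $p_0$ with $q(p_0-y)\leq\rho(q)^2$.
Then $q(p-y)\leq q(p_0-y)+\psi(p_0)-\psi(p)\leq\rho(q)^2$, which proves (1).

For (2), consider the function $g(a)=\min_{p\in X}\bigl(h(p)-a(p-x)\bigr)$.
It is finite and concave, hence continuous.
It tends to $-\infty$ as $a\to\infty$, because $x$ is interior to the convex hull of finitely many points of $X$.
Let $a$ maximize $g$, and let $V$ be the Delaunay set of $a$.
If $x\notin\conv V$, there is a linear function $b$ with $b(p-x)<0$ for all $p\in V$.
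As $h$ grows quadratically, $g(a+tb)>g(a)$ for small $t>0$.
This is a contradiction.
\end{proof}

\section{Cusped Hyperbolic Manifolds}\label{sec:hyperbolic}
\noindent
For background we refer to \cite{Rat}.
We write Minkowski space as $\R^d\times\R\times\R$, with coordinates $(x,z,w)$ and quadratic form $|x|^2-zw$.
The rays of the positive light cone are spanned by
\[
  (0,1,0)\qquad\text{and}\qquad \hat p=(p,|p|^2,1),\quad p\in\R^d.
\]
They are the ideal points $\infty$ and $p$.
In the affine chart $w=1$ we obtain the \emph{paraboloid model}
\[
  \HH^n\ =\ \{\,(x,z)\mid z>|x|^2\,\}.
\]
Here hyperbolic convexity is ordinary convexity, and $\infty$ is the upward vertical direction.
The substitution $t^2=z-|x|^2$ leads to the upper half-space model, with coordinates $(x,t)$.
A Euclidean motion $p\mapsto Ap+b$ of $\R^d$ extends to a linear isometry of Minkowski space.
This isometry preserves the coordinate $w$ and has trace $\tr A+2$.

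For a finite set $V$ of ideal points, let $[V]$ be the ideal polytope with vertex set $V$.
If $V\subset\R^d$, then $[V]$ is the convex hull of the points $(p,|p|^2)$ with $p\in V$.
The \emph{pyramid} $[V\cup\{\infty\}]$ is obtained by adding the upward vertical ray to $[V]$.

Let $M=\HH^n/\Gamma$ be a cusped hyperbolic manifold.
Its finitely many cusps are the $\Gamma$-orbits of parabolic fixed points.
If such a point is moved to $\infty$, its stabilizer acts on $\R^d$ as a Bieberbach group.
We speak of a \emph{torus cusp} if this group consists of translations.
A \emph{decoration} is a $\Gamma$-invariant choice of one horoball at each parabolic fixed point.
Equivalently, it is a $\Gamma$-invariant choice of one light cone vector on each parabolic ray.

An \emph{ideal decomposition} of $M$ is a $\Gamma$-invariant, locally finite, face-to-face decomposition of $\HH^n$ into ideal polytopes.
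We require that the vertices are parabolic fixed points and that there are finitely many orbits of cells.
If all cells are simplices, this is a geometric ideal triangulation of $M$.
Its \emph{size} is the number of orbits of $n$-simplices.

The convex hull of the light cone vectors of a decoration yields an ideal decomposition.
We use this result in its dual form.

\begin{theorem}[Epstein and Penner \cite{EP}]\label{thm:EP}
Fix a decoration of $M$.
For $\xi\in\HH^n$, let $V(\xi)$ be the set of centers of those horoballs whose signed distance from $\xi$ is minimal.
The polytopes $[V(\xi)]$ with $|V(\xi)|\geq2$ are the cells of an ideal decomposition of $M$.
\end{theorem}

In the upper half-space model, the signed distances from $(y,t)$ to the horoball $\{t\geq H\}$ and to the horoball of Euclidean diameter $\delta$ centered at $p$ are
\begin{equation}\label{eq:dist}
  \log\frac Ht\qquad\text{and}\qquad\log\frac{|y-p|^2+t^2}{\delta t}.
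\end{equation}

\section{Delaunay Cusps}\label{sec:cusps}
\noindent
Our construction needs two properties of an ideal decomposition.
In this section we show that both hold in a finite cover.

\begin{definition}
Let $\PP$ be an ideal decomposition of $M$.
\begin{enumerate}
\item We call $\PP$ \emph{separated} if the vertices of each cell belong to pairwise distinct cusps of $M$.
\item Place a point of a given cusp at $\infty$.
We call the cusp a \emph{Delaunay cusp} of $\PP$ if there is a discrete set $X\subset\R^d$, invariant under the stabilizer of $\infty$, with the following property.
The cells of $\PP$ with vertex $\infty$ are exactly the pyramids $[V\cup\{\infty\}]$, where $V$ runs through the Delaunay sets of $|\cdot|^2$ on $X$.
\end{enumerate}
\end{definition}

The next statement is proved in \cite[\S4.1]{GS} for $n=3$, under the assumption that $X$ is a single orbit; see also \cite[\S3]{FHH}.

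\begin{proposition}\label{prop:small}
If $M$ has at least two cusps, then each cusp is a Delaunay cusp of some ideal decomposition of $M$.
\end{proposition}

\begin{proof}
Place a point of the chosen cusp at $\infty$, and start with a decoration by disjoint horoballs.
Modulo the stabilizer of $\infty$, only finitely many of them have Euclidean diameter above any given positive number.
So among the horoballs of the other cusps there is a largest diameter $\delta_0$.
Let $X$ be the set of centers at which it is attained.
The remaining horoballs of the other cusps have diameter at most some $\delta_1$ with $0<\delta_1<\delta_0$.
Choose $r$ such that every point of $\R^d$ is within distance $r$ of $X$.

Now shrink the horoballs of the chosen cusp.
We do so until the one at $\infty$ is $\{t\geq H\}$ with $H(\delta_0-\delta_1)>r^2$, and all the others have diameter at most $\delta_1$.
Write $\delta(p)$ for the diameter of the horoball at $p$.
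By \eqref{eq:dist}, the set $V(y,t)$ contains $\infty$ and a further point if and only if
\[
  t^2\ =\ \max_p\bigl(H\delta(p)-|y-p|^2\bigr).
\]
In this case its finite points are the maximizers.
A point of $X$ nearest to $y$ gives a value of at least $H\delta_0-r^2>H\delta_1$.
A point outside $X$ gives at most $H\delta_1$.
Hence, for every $y$, the maximum is positive and the maximizers are the points of $X$ nearest to $y$.
These are the Delaunay sets of $|\cdot|^2$, and Theorem~\ref{thm:EP} completes the proof.
\end{proof}

Separating the vertices of each cell in a cover is the idea of \cite{LST}.
We include a proof, which is Mal'cev's argument for residual finiteness.

\begin{lemma}\label{lem:congruence}
Let $E$ be a union of finitely many $\Gamma$-orbits of pairs of distinct parabolic fixed points.
Then $\Gamma$ has a normal subgroup $\Gamma'$ of finite index with two properties.
The two points of each pair in $E$ are inequivalent under $\Gamma'$, and all cusps of $\HH^n/\Gamma'$ are torus cusps.
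\end{lemma}

\begin{proof}
Fix a decoration, and identify the parabolic fixed points with its light cone vectors.
The group $\Gamma$ is finitely generated and has finitely many cusps.
So the matrix entries of $\Gamma$ and the coordinates of all these vectors lie in a finitely generated subring $R\subset\R$.

We list finitely many nonzero elements of $R$.
For one pair $(v,v')$ from each orbit in $E$, list a nonzero coordinate of $v-v'$.
If $\gamma\in\Gamma$ fixes a parabolic fixed point and has linear part $A\neq I$ there, list $n+1-\tr\gamma=d-\tr A$.
This number is nonzero because $A$ is orthogonal.
It takes finitely many values by Bieberbach's theorem.

By the Nullstellensatz for finitely generated rings, some maximal ideal $\mathfrak m\subset R$ does not contain the product of the listed elements, and $R/\mathfrak m$ is finite.
Let $\Gamma'$ be the kernel of reduction modulo $\mathfrak m$.
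The elements of $\Gamma$ are invertible over $R$, so $v\not\equiv v'$ modulo $\mathfrak m$ for every pair $(v,v')\in E$.
An element of $\Gamma'$ that maps the ray of $v$ to that of $v'$ would map $v$ to $v'$, and would force $v\equiv v'$.
So there is no such element.
Finally, all elements of $\Gamma'$ have trace congruent to $n+1$.
Hence those which fix a parabolic fixed point have trivial linear part.
\end{proof}

\begin{proposition}\label{prop:cover}
Every cusped hyperbolic manifold has a finite cover with a separated ideal decomposition that has a Delaunay torus cusp.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:congruence}, applied to the orbit of a single pair, gives a finite cover $M_1$ with at least two cusps.
By Proposition~\ref{prop:small}, $M_1$ has an ideal decomposition $\PP$ with a Delaunay cusp.
Apply Lemma~\ref{lem:congruence} to $M_1$ and to all pairs of vertices that lie in a common cell of $\PP$.
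In the resulting cover, $\PP$ is separated and all cusps are torus cusps.
The cells with vertex $\infty$ have not changed.
\end{proof}

\section{Decomposing the Star of a Cusp}\label{sec:star}
\noindent
From now on $\PP$ is a separated ideal decomposition of $M=\HH^n/\Gamma$ with a Delaunay torus cusp at $\infty$.
Let $\Lambda$ be the stabilizer of $\infty$, regarded as a lattice in $\R^d$, and let $X$ be the set of base vertices.
The union $K$ of the cells with vertex $\infty$ is the \emph{star}.
By Lemma~\ref{lem:delaunay}(2), in the paraboloid model we have
\[
  K\ =\ \conv\{\,(p,|p|^2)\mid p\in X\,\}+\R_{\geq0}\,(0,1).
\]
Its boundary is the \emph{floor}.
It consists of the \emph{floor cells} $[V]$, where $V$ is a Delaunay set of $|\cdot|^2$.

The points of $X$ have been lifted once, to the paraboloid.
We now lift them a second time.
Given a height function $h$, consider the segment of height functions
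\[
  h_s\ =\ (1-s)\,|\cdot|^2+s\,h,\qquad 0\leq s\leq1.
\]
For finite configurations it is well known that the subdivisions met along such a segment stack up to a subdivision of one dimension more; compare \cite{BS,DRS}.
Here is the periodic version, with a vertex at infinity.

\begin{proposition}\label{prop:lift}
Let $h$ be a height function on $X$, and consider the ideal polytopes
\begin{enumerate}
\item $[V]$, where $V$ is a Delaunay set of $h_s$ for some $0<s<1$,
\item $[V\cup\{\infty\}]$, where $V$ is a Delaunay set of $h$.
\end{enumerate}
Together with their faces they form a $\Lambda$-invariant, locally finite polytopal complex with support $K$ and with finitely many orbits of cells.
On each floor cell, this complex induces the regular subdivision with heights $h$.
\end{proposition}

\begin{proof}
The quadratic parts of the $h_s$ form a compact family of positive definite forms.
By Lemma~\ref{lem:delaunay}(1), the Delaunay sets of all $h_s$ have Euclidean diameter at most some $D$.
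This gives local finiteness and finiteness modulo $\Lambda$.
The invariance is clear.

In $\R^d\times\R^2$, with coordinates $(x,z,\eta)$, put $Y(p)=(p,|p|^2,h(p))$ and
\[
  C\ =\ \conv Y(X)+\bigl(\{0\}\times\R_{\geq0}^2\bigr).
\]
The projection $\pi(x,z,\eta)=(x,z)$ maps $C$ onto $K$.
For $s\in[0,1]$ and a linear function $a$, let $\Phi(s,a)$ be the face of $C$ on which
\[
  (1-s)z+s\eta-a(x)
\]
is minimal.
Let $V$ be the Delaunay set of $h_s$ that belongs to $a$.
If $0<s<1$, then $\Phi(s,a)=\conv Y(V)$.
For $s=1$ the ray in the $z$-direction is added, and for $s=0$ the ray in the $\eta$-direction.
So the polytopes in the statement are the images $\pi(\Phi(s,a))$ with $s>0$.

If $s>0$, each point of $\Phi(s,a)$ is the lowest point of $C$ in its fiber under $\pi$.
Thus $\pi$ is injective on the union of these faces.
Two faces of a convex set intersect in a common face, so their images form a polytopal complex.

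To see that the images cover $K$, fix $x\in\R^d$ and let $C_x\subset\R^2$ be the slice of $C$ over $x$.
Let $C'_x\subset C_x$ be the slice obtained when $X$ is replaced by its finitely many points within distance $D$ of $x$.
For each $s\in[0,1]$, Lemma~\ref{lem:delaunay}(2) provides a linear function $a_s$ whose Delaunay set for $h_s$ contains $x$ in its convex hull.
Therefore the minimum of $(1-s)z+s\eta$ on $C_x$ is attained at a point of $C'_x$.
Moreover, every point of $C_x$ at which it is attained lies in $\Phi(s,a_s)$.
The set $C'_x$ is the sum of a polygon and the positive quadrant, so it is determined by these minima.
Hence $C_x=C'_x$.
Now let $(x,z)\in K$.
Since $C_x$ is a polyhedron, its lowest point above $z$ minimizes $(1-s)z+s\eta$ for some $s\in(0,1]$.
This point lies in $\Phi(s,a_s)$, as required.

Finally, the preimage in $C$ of a floor cell $[V]$ is a face $\Phi(0,a)$, which is $\conv Y(V)$ plus the ray in the $\eta$-direction.
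The cells of our complex in $[V]$ are the projections of the bounded faces of this polyhedron.
These form the regular subdivision with heights $h$.
\end{proof}

\begin{example}
Let $d=2$, let $X=\Lambda$ be a non-rectangular lattice, and let $h$ be a generic quadratic form.
As $s$ increases, the Delaunay triangulation of the torus $\R^2/\Lambda$ changes by flips along a path in the Farey tree.
Each flip contributes one tetrahedron of type (1), and there are two tetrahedra of type (2).
These are the triangulations of the drilled ananas in \cite[\S3]{FHH}.
\end{example}

It remains to make the new cells fit the rest of the manifold.
For this we keep the heights on the floor inside a fixed secondary cone.

Choose a decoration, and write $v_p$ for its vector at the parabolic fixed point $p$.
Let $\omega$ be a real function on the set of cusps of $M$, and give $v_p$ the height $\omega(p)$ of its cusp.
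Since $\PP$ is separated, each minimal linear dependence among the vertices of a cell excludes only a hyperplane of functions $\omega$.
There are finitely many such dependences up to $\Gamma$ and scaling.
So we can choose $\omega$ generic on every cell.
By (R1) and (R2), the regular subdivisions of the cells fit together to a geometric ideal triangulation $\TT_0$ of $M$.

For $p\in X$ we have $v_p=m(p)\hat p$.
The function $m>0$ is $\Lambda$-periodic, because translations preserve the coordinate $w$.
Put $\psi=\omega/m$.
By (R1), $\TT_0$ induces on each floor cell the regular triangulation of the vectors $\hat p$ with heights $\psi$.

There are finitely many floor cells modulo $\Lambda$, and translating a cell changes a quadratic form by an affine function.
By (R1) and (R2), we can therefore fix $\varepsilon>0$ with the following property:
\begin{equation}\label{eq:floor}
  \text{if } 0\leq q\leq|\cdot|^2,\text{ then } \psi+\varepsilon q \text{ induces } \TT_0 \text{ on the floor.}
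\end{equation}

We also fix a linear function on $\R^d$ that is injective on the countable set $X$.
It defines a $\Lambda$-invariant total order on $X$, which we extend by letting $\infty$ come first.

\begin{thmdef}\label{thm:Tq}
Let $q$ be a positive definite form with $q\leq|\cdot|^2$.
Decompose $K$ by Proposition~\ref{prop:lift} with $h=\varepsilon q+\psi$, and pass to the pulling triangulation.
Use its $\Gamma$-translates on the translates of $K$, and use $\TT_0$ elsewhere.
The result is a geometric ideal triangulation of $M$, which we denote by $\TT(q)$.
\end{thmdef}

\begin{proof}
The triangulation of $K$ is $\Lambda$-invariant by (R3), so its translates are well defined.
By \eqref{eq:floor}, the floor is triangulated as in $\TT_0$ before the pulling, and hence also afterwards.
Since $\PP$ is separated, no cell has two vertices in the orbit of $\infty$.
So the sets $\gamma K$ with $\gamma\in\Gamma/\Lambda$ are unions of $n$-cells of $\PP$ and have disjoint interiors.
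Each of them meets the others, and the remaining cells, only in its floor.
There all triangulations agree with $\TT_0$.
Hence the simplices meet face to face.
Local finiteness and finiteness modulo $\Gamma$ follow from the same properties of $\PP$ and of the complex in Proposition~\ref{prop:lift}.
\end{proof}

\section{Counting Triangulations}\label{sec:count}
\noindent
We now let $q$ degenerate along a line.
For a unit vector $u\in\R^d$, write $x^\perp$ for the component of $x$ orthogonal to $u$.
Put
\[
  q_{u,\tau}(x)\ =\ |x^\perp|^2+\tau^2\langle x,u\rangle^2,\qquad 0<\tau\leq1.
\]
These forms satisfy $\tau^2|\cdot|^2\leq q_{u,\tau}\leq|\cdot|^2$.
The size of $\TT(q_{u,\tau})$ depends on how well $u$ is approximated by lattice directions.
As in Dani's correspondence \cite{Dani}, badly approximable directions give bounded geometry.

A vector $\alpha\in\R^{d-1}$ is \emph{badly approximable} if there is $c>0$ such that
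\begin{equation}\label{eq:bad}
  \max_i|k\alpha_i-p_i|\ \geq\ c\,k^{-1/(d-1)}
\end{equation}
for all integers $k\geq1$ and $p_1,\dots,p_{d-1}$.
By a theorem of Schmidt \cite{Sch}, these vectors form a set of Hausdorff dimension $d-1$.

\begin{lemma}\label{lem:bad}
There are a set $U$ of unit vectors and constants $\kappa,\beta,C_0>0$ with the following properties.
\begin{enumerate}
\item For all small $r>0$, the set $U$ contains at least $r^{-\beta}$ vectors whose lines make pairwise angles greater than $r$.
\item For $u\in U$ and $0<\sigma\leq1$, every nonzero $\lambda\in\Lambda$ satisfies
$\sqrt{q_{u,\sigma}(\lambda)}\geq\kappa\sigma^{1/d}$.
Moreover, $\rho(q_{u,\sigma})\leq C_0\sigma^{1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hausdorff dimension is countably stable, and $d\geq2$.
So there is a bounded set $A\subset\R^{d-1}$ of positive dimension on which \eqref{eq:bad} holds with a common constant $c$.
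Choose a basis $b_1,\dots,b_d$ of $\Lambda$.
Let $U$ consist of the unit vectors in the directions
\[
  \alpha_1b_1+\dots+\alpha_{d-1}b_{d-1}+b_d,\qquad\alpha\in A.
\]
The map from $A$ to the space of lines is bi-Lipschitz.
Since the lower box dimension is at least the Hausdorff dimension, (1) follows.

Let $\lambda=p_1b_1+\dots+p_{d-1}b_{d-1}+kb_d$ be nonzero.
Uniformly in $\alpha\in A$, the length $|\lambda^\perp|$ is comparable to $\max_i|k\alpha_i-p_i|$.
Also $|k|$ is at most a constant times $|\lambda|$, and $|\lambda|$ is bounded away from zero.
Treating the cases $k\neq0$ and $k=0$ separately, we find $0<\kappa\leq1$ with
\[
  |\lambda^\perp|\ \geq\ \kappa\,|\lambda|^{-1/(d-1)}.
\]
If $|\lambda|\leq\sigma^{-(d-1)/d}$, this gives $|\lambda^\perp|\geq\kappa\sigma^{1/d}$.
Otherwise $\sigma|\lambda|\geq\sigma^{1/d}$.
Since $\sqrt{q_{u,\sigma}(\lambda)}$ is at least $\max(|\lambda^\perp|,\sigma|\lambda|)$, the first bound in (2) follows.

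In the norm $\sigma^{-1/d}\sqrt{q_{u,\sigma}}$, the covolume of $\Lambda$ does not depend on $u$ or $\sigma$, and all nonzero lattice vectors have length at least $\kappa$.
By Mahler's compactness theorem, the covering radius in this norm is bounded.
\end{proof}

The constants in the next two lemmas do not depend on $u$, $u'$ or $J$.

\begin{lemma}\label{lem:size}
There is a constant $C_1$ such that $\TT(q_{u,2^{-J}})$ has size at most $C_1J$ for all $u\in U$ and all integers $J\geq1$.
\end{lemma}

\begin{proof}
Put $\tau=2^{-J}$ and $h=\varepsilon q_{u,\tau}+\psi$.
Then $h_s/(1-s+s\varepsilon)$ is the sum of a periodic function and the form $q_{u,\sigma}$, where
\[
  \sigma^2\ =\ \frac{1-s+s\varepsilon\tau^2}{1-s+s\varepsilon}\ \in\ [\tau^2,1].
\]
The finite vertices of each simplex in $K$ lie in a Delaunay set $V$ of some $h_s$.
Choose $j\in\{0,\dots,J-1\}$ with $2^{-j-1}\leq\sigma\leq2^{-j}$, and let $\|\cdot\|_j$ be the norm defined by $q_{u,2^{-j}}$.
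Then $\|\cdot\|_j\leq2\sqrt{q_{u,\sigma}}$.
By Lemmas~\ref{lem:delaunay}(1) and~\ref{lem:bad}(2), the set $V$ has diameter at most $4C_02^{-j/d}$ in this norm.

Distinct points in one coset of $\Lambda$ are at least $\kappa2^{-j/d}$ apart in the same norm.
So a ball of radius $4C_02^{-j/d}$ contains at most $L$ points of $X$, where $L$ depends only on $d$, $C_0/\kappa$ and $|X/\Lambda|$.
After a translation, one finite vertex of the simplex belongs to a fixed set of representatives of $X/\Lambda$.
Thus each $j$ accounts for at most $2^{L+1}|X/\Lambda|$ orbits of simplices.
The number of orbits outside the translates of $K$ is at most the size of $\TT_0$.
\end{proof}

\begin{lemma}\label{lem:direction}
There is a constant $C_2$ with the following property.
If $u,u'\in U$ and $\TT(q_{u,2^{-J}})=\TT(q_{u',2^{-J}})$, then the lines $\R u$ and $\R u'$ make an angle of at most $C_22^{-J/d}$.
\end{lemma}

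\begin{proof}
The triangulation of $K$ has an $n$-simplex with vertex $\infty$.
Let $p$ and $p'$ be two of its finite vertices.
This simplex lies in a pyramid of type (2) in Proposition~\ref{prop:lift}.
So $p$ and $p'$ belong to one Delaunay set of $\varepsilon q_{u,2^{-J}}+\psi$.
Lemmas~\ref{lem:delaunay}(1) and~\ref{lem:bad}(2) give
\[
  |(p-p')^\perp|\ \leq\ 2C_02^{-J/d}.
\]
On the other hand, $|p-p'|$ is at least the minimal distance in $X$, which is positive.
Hence the angle between $\R u$ and $\R(p-p')$ is at most a constant times $2^{-J/d}$.
The same simplex gives the same bound for $u'$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ be a cusped hyperbolic manifold of dimension $n\geq3$.
Suppose that $M$ has a separated ideal decomposition with a Delaunay torus cusp.
Then there is $c>0$ such that, for all large $N$, the manifold $M$ has at least $e^{cN}$ geometric ideal triangulations of size at most $N$.
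They all agree outside the star of this cusp.
\end{theorem}

\begin{proof}
Put $J=\lfloor N/C_1\rfloor$ and $r=C_22^{-J/d}$.
For large $N$, Lemma~\ref{lem:bad}(1) provides $r^{-\beta}$ vectors $u\in U$ whose lines make pairwise angles greater than $r$.
The triangulations $\TT(q_{u,2^{-J}})$ have size at most $N$ by Lemma~\ref{lem:size}.
They are distinct by Lemma~\ref{lem:direction}.
Their number is at least $C_2^{-\beta}2^{\beta J/d}$.
\end{proof}

Together with Proposition~\ref{prop:cover} this proves our main result.

\begin{theorem}\label{thm:main}
Every cusped hyperbolic manifold of dimension $n\geq3$ has a finite cover with infinitely many geometric ideal triangulations.
More precisely, there is $c>0$ such that, for all large $N$, the cover has at least $e^{cN}$ geometric ideal triangulations of size at most $N$.
\qed
\end{theorem}

\begin{remark}
The isometry group of a cusped hyperbolic manifold is finite.
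So the theorem also holds for triangulations counted up to isometry.
Since distinct triangulations have distinct lifts, its conclusion passes to every further finite cover, with a smaller constant $c$.
\end{remark}

\begin{example}[Eight $24$-cells]\label{ex:24}
The regular ideal $24$-cell $P\subset\HH^4$ is right-angled, and its vertex figures are cubes.
Its facets can be colored with three colors so that adjacent facets have different colors; see \cite{KM}.
At each vertex, opposite faces of the cube then have the same color.
Let $W$ be the reflection group of $P$, and let $\Gamma$ be the kernel of the homomorphism $W\to(\Z/2)^3$ given by the coloring.
The group $\Gamma$ is torsion-free, and its cusp groups consist of translations.
The manifold $M=\HH^4/\Gamma$ is made of eight copies of $P$.

Pick a vertex of $P$ and place it at $\infty$.
Its eight neighbors lie in a hyperplane.
This hyperplane cuts $P$ into a pyramid over an ideal cube and the convex hull of the other $23$ vertices.
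Applying $W$ to these two pieces gives an ideal decomposition of $M$.
It is separated, because the vertices of $P$ are inequivalent even under $W$.
The cells with vertex $\infty$ are the pyramids over a cubical tiling of $\R^3$, which is the Delaunay decomposition of its vertex set.
By Theorem~\ref{thm:criterion}, $M$ has infinitely many geometric ideal triangulations.
\end{example}

\section{Concluding Remarks and Open Questions}\label{sec:concluding}
\noindent
The cover serves three purposes in our proof.
It provides a second cusp, it makes the small cusp a torus cusp, and it separates the vertices of each cell.
For $n\geq4$ we do not know how to obtain even one triangulation in general without the last step.

\begin{question}
Does every cusped hyperbolic manifold of dimension $n\geq4$ have a geometric ideal triangulation?
\end{question}

Proposition~\ref{prop:small} has no counterpart for a single cusp, since then there is no relative weight to vary.
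The simplest test cases for the conjecture in \cite{FHH} are therefore of particular interest.

\begin{question}
Do the Gieseking manifold and the sister of the figure-eight knot complement have infinitely many geometric ideal triangulations?
\end{question}

For fixed $n$ there are at most $N^{O(N)}$ ways to glue at most $N$ simplices.
By Mostow--Prasad rigidity, the gluing determines a geometric ideal triangulation up to isometry.
This leaves a gap to the lower bound in Theorem~\ref{thm:main}.

\begin{question}
Is the number of geometric ideal triangulations of size at most $N$ of a fixed cusped hyperbolic manifold bounded by an exponential function of $N$?
\end{question}

\end{document}
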